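# The optimal amortized rate of linear conditional disclosure of secrets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rates that linear conditional disclosure of secrets can guarantee for every predicate when Bob holds the secret. Alice and Bob can send $a$ and $b$ symbols per secret symbol if and only if $b>1$ and $(a-1)b(b-1)\ge 1$. The symmetric optimum is $1.7548\ldots$. For $n$-bit inputs our protocols need secrets of length only $2^{O(n\log n)}$, whereas earlier constant-rate protocols need doubly exponential secrets. The same length suffices for any number of parties, with $3+\varepsilon$ symbols per party. If both Alice and Bob hold the secret, the symmetric linear optimum lies between $3/2$ and $(1+\sqrt5)/2$. The proofs build on the noise and signal alignment method of Li and Sun.

## 1. Introduction

### The problem

In *conditional disclosure of secrets* (CDS) [1], a predicate $f:X\times Y\to\{0,1\}$ on finite sets is public. Alice has $x$, Bob has $y$, and they share uniform noise $z$ over a finite field $\mathbb F$. The secret is $s\in\mathbb F^L$. They send messages $A_x(s,z)\in\mathbb F^{N_A}$ and $B_y(s,z)\in\mathbb F^{N_B}$ to Carol, who knows $x$ and $y$.

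* **Correctness.** If $f(x,y)=1$ (a *qualified* pair), the messages determine $s$.
* **Privacy.** If $f(x,y)=0$ (an *unqualified* pair), their joint distribution does not depend on $s$.

The *ratios* of the protocol are $(N_A/L,\,N_B/L)$. The protocol is *linear* if every $A_x$ and $B_y$ is linear in $(s,z)$; for $L>1$ this is also called multilinear.

Two conventions are in use. In a *two-holder* protocol both parties know $s$, as in [2, 4, 7]. In a *one-holder* protocol only one party knows it, as in [9, 10]; we take this party to be Bob. Every one-holder protocol is also a two-holder protocol.

We study two questions. What are the smallest ratios achievable for **every** predicate? How long must the secret be before constant ratios become possible?

### Previous results

Applebaum, Arkis, Raykov and Vasudevan [3] achieved ratio $O(n)$ for all predicates on $n$-bit inputs. Applebaum and Arkis [4] achieved ratio $4$ per party for any number of parties, and ratio $3$ for two parties; see also [5]. All these protocols need secrets of length doubly exponential in the input length.

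For one-bit secrets, nonlinear protocols achieve communication $2^{O(\sqrt{n\log n})}$ [8], recently improved to $2^{O(\log^2 n)}$ [9]. These bounds do not give constant ratios.

In the other direction, Li and Sun [6, 7] computed the linear capacity of particular predicates. Their hardest example has capacity $7/18$, that is, symmetric ratio $9/7$. This is the best lower bound on the worst-case linear ratio that I know of.

### New results

Define the closed convex set
$$\mathcal R=\Big\{(a,b):\ b>1,\ \ a\ge 1+\frac1{b(b-1)}\Big\}.$$
Let $\mathrm{GT}_n$ be the predicate "$x>y$" on $\{0,\dots,2^n-1\}$. Throughout, $n\ge2$.

**Theorem 1 (exact rate region).**

1. Let $(a,b)\in\mathcal R$ and $\varepsilon>0$. Over every finite field, every predicate $f:X\times\{0,1\}^n\to\{0,1\}$ has a one-holder linear protocol with ratios at most $(a+\varepsilon,b+\varepsilon)$ and $L=2^{O(n\log n)}$. The implied constant depends only on $a,b,\varepsilon$.
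2. If $(a,b)\notin\mathcal R$, then for some $n$ the predicate $\mathrm{GT}_n$ has no one-holder linear protocol with ratios at most $(a,b)$, for any field and any $L$.

The optimal symmetric ratio is therefore the real root $1.7548\ldots$ of $a(a-1)^2=1$. Longer secrets are handled by repeating the protocol.

The secret length is optimal up to the factor $\log n$ in the exponent. Indeed, over $\mathbb F_2$, linear CDS for the index predicate with $2^n$ positions needs $\Omega(2^{n/2})$ bits of communication even for a one-bit secret [2]. Constant ratios thus force $L=\Omega(2^{n/2})$.

In $k$-party CDS, each of $k$ parties holds one input of $f$ and sends one message.

**Theorem 2 (many parties).** Let $\varepsilon>0$ and $k\ge2$, and suppose the inputs of parties $2,\dots,k$ have $n$ bits in total. Over every finite field, every predicate has a linear protocol with $L=2^{O_\varepsilon(n\log n)}$ in which each party sends at most $(3+\varepsilon)L$ symbols. Only party $k$ needs the secret.

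An access structure is *$k$-uniform* if all sets of size greater than $k$ are authorized and all sets of size less than $k$ are not.

**Corollary 3.** For fixed $k\ge2$, every $k$-uniform access structure on $N$ participants has a perfect secret-sharing scheme with constant information ratio and secrets of $N^{O(\log\log N)}$ bits.

The constant-ratio schemes of [4, 5] need secrets of length at least exponential in $N$.

**Theorem 4 (two holders).**

1. For every rational $b>1$, every predicate has a two-holder linear protocol with ratios $\big(b^2/(b^2-1),\,b\big)$ over every sufficiently large finite field.
2. If $a+b<3$, then for some $n$ the predicate $\mathrm{GT}_n$ has no two-holder linear protocol with ratios at most $(a,b)$.

The symmetric two-holder optimum thus lies in $[3/2,(1+\sqrt5)/2]$, so giving the secret to Alice strictly helps. In the normalization of [7], the worst-case linear capacity lies between $0.309$ and $1/3$.

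**What is not settled.** The lower bounds apply only to linear protocols. I do not determine the exact two-holder constant, and Theorem 4(1) uses doubly exponential secrets. Whether the factor $\log n$ in Theorem 1 can be removed also remains open.

## 2. Noise and signal alignment

Fix a linear protocol. Let $E$ be the space of linear forms in $(s,z)$, and let $S\subseteq E$ consist of the forms in $s$ alone. Let $\pi:E\to V=E/S$ be the quotient map.

The *signal spaces* $\tilde U_x,\tilde W_y\subseteq E$ are spanned by the coordinates of $A_x$ and $B_y$, respectively. The *noise spaces* are $U_x=\pi\tilde U_x$ and $W_y=\pi\tilde W_y$. The following lemma restates the alignment principle of Li and Sun [7, Lemma 1].

**Lemma 5.** Suppose each of $x$ and $y$ belongs to some unqualified pair. Then $\pi$ is injective on $\tilde U_x$ and on $\tilde W_y$, and
$$\dim(U_x\cap W_y)-\dim(\tilde U_x\cap\tilde W_y)=L\cdot f(x,y).\tag{1}$$

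*Proof.* For a qualified pair, $s$ vanishes on the kernel of the message map, so $S\subseteq\tilde U_x+\tilde W_y$. For an unqualified pair, privacy gives $S\cap(\tilde U_x+\tilde W_y)=0$. The latter fact implies the injectivity claims. The left side of (1) therefore equals
$$\dim(\tilde U_x+\tilde W_y)-\dim(U_x+W_y)=\dim\big(S\cap(\tilde U_x+\tilde W_y)\big).\qquad\square$$

Equation (1) offers two ways to disclose a symbol: enlarge the noise overlap on qualified pairs, or shrink the signal overlap on them. Our protocol does both, and the two steps share their overhead.

The converses use Li and Sun's observation that noise overlap on qualified pairs forces noise overlap on unqualified pairs, where the signals must then coincide. They propagate this overlap along the edges of a fixed graph. We average it over many inputs, one layer of a suitable flag at a time.

To prove privacy we use the following criterion. *If for every $s$ some $z$ makes both messages zero, then the pair is private.* Indeed, translating the noise by that $z$ identifies the message distributions for the secrets $s$ and $0$.

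## 3. The protocol

### Staircase systems

A *staircase system* indexed by $Y$ consists of a finite set $R$ of rows, a finite set $C$ of columns and, for each $y\in Y$, disjoint sets $P_y,Q_y\subseteq R$ with an injection $\psi_y:P_y\cup Q_y\to C$. The sizes $P=|P_y|$ and $Q=|Q_y|$ must not depend on $y$. For all $y'\ne y$ and all $\rho\in P_{y'}\cup Q_{y'}$ we require:

* **(S1)** if $\rho\in P_y$, then $\psi_{y'}(\rho)\notin\psi_y(P_y\cup Q_y)$;
* **(S2)** if $\rho\in Q_y$, then $\psi_{y'}(\rho)\notin\psi_y(Q_y)$.

When $P=0$, this is a family of induced matchings, that is, a Ruzsa–Szemerédi graph.

**Lemma 6.** A staircase system gives, for every $f:X\times Y\to\{0,1\}$ and every finite field, a one-holder linear protocol with
$$L=P+Q,\qquad N_A=|R|,\qquad N_B=|C|+P.$$

*Proof.* The noise is $z=(r,u)\in\mathbb F^R\times\mathbb F^C$. For each row $\rho$, Alice sends
$$A_\rho=r_\rho+\sum_{\substack{y':\ \rho\in P_{y'}\\ f(x,y')=1}}u_{\psi_{y'}(\rho)}+\sum_{\substack{y':\ \rho\in Q_{y'}\\ f(x,y')=0}}u_{\psi_{y'}(\rho)}.\tag{2}$$
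Bob indexes the secret by $P_y\cup Q_y$ and sends:

* $u_c$, for every column $c$ outside the image of $\psi_y$;
* $r_\rho$ and $u_{\psi_y(\rho)}+s_\rho$, for every $\rho\in P_y$;
* $r_\rho+s_\rho$, for every $\rho\in Q_y$.

This is $(|C|-P-Q)+2P+Q=|C|+P$ symbols.

*Correctness.* Let $f(x,y)=1$. For $\rho\in P_y$, the sum (2) contains $u_{\psi_y(\rho)}$, and by (S1) Bob has sent all its other terms. Carol obtains $u_{\psi_y(\rho)}$ and hence $s_\rho$.

She now knows $u$ outside $\psi_y(Q_y)$. For $\rho\in Q_y$, the sum (2) has no term with $y'=y$, so by (S2) she knows all its $u$-terms. She obtains $r_\rho$ and hence $s_\rho$.

*Privacy.* Let $f(x,y)=0$ and fix $s$. Make Bob's message zero by setting:

* $u_c=0$ outside the image of $\psi_y$;
* $r_\rho=0$ and $u_{\psi_y(\rho)}=-s_\rho$ for $\rho\in P_y$;
* $r_\rho=-s_\rho$ for $\rho\in Q_y$.

For $\rho\in P_y$, the sum (2) has no term with $y'=y$, so $A_\rho=0$ by (S1). For $\rho\in Q_y$, it contains the still unassigned variable $u_{\psi_y(\rho)}$, and by (S2) all its other terms are already assigned. Choose this variable so that $A_\rho=0$. For each remaining row, choose $r_\rho$ so that $A_\rho=0$. Both messages are now zero. $\square$

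### Small staircase systems

We adapt the grid construction of induced matchings due to Fischer et al. [11] and Goel, Kapralov and Khanna [12].

**Lemma 7.** Fix positive integers $\mu,\nu$ and $0<\gamma<1/10$. Put $q=\mu^2+\mu\nu+\nu^2$. There is a staircase system indexed by $\mathbb F_2^n$ with $R=\Omega\times[\mu]$, $C=\Omega\times[\nu]$ and $|\Omega|=2^{O(n\log n)}$, such that
$$\Big|\frac P{|\Omega|}-\frac{\mu\nu^2}q\Big|\le6\mu\gamma,\qquad \Big|\frac Q{|\Omega|}-\frac{\mu^2\nu}q\Big|\le6\mu\gamma.$$
Moreover, the group $\mathbb F_2^n$ acts on $\Omega$, and hence on $R$ and $C$, by permutations $g_y$ satisfying
$$P_y=g_yP_0,\qquad Q_y=g_yQ_0,\qquad \psi_y=g_y\psi_0g_y.\tag{3}$$

*Proof.* **Directions.** Choose a linear map $\mathbb F_2^n\to\mathbb F_2^d$, and let $\xi_y\in\{\pm1\}^d$ be the image of $y$ written with signs. We require
$$|\langle\xi_y,\xi_{y'}\rangle|\le\gamma d/q\qquad(y\ne y').\tag{4}$$
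This inner product depends only on $y+y'$. For a random linear map, Hoeffding's inequality bounds the total failure probability by $2^{n+1}\exp(-\gamma^2d/(2q^2))$. So (4) is achievable with $d=O(nq^2/\gamma^2)$ and $d\ge1/\gamma$.

**The grid.** Put $M=qd\lceil1/\gamma\rceil$ and $\Omega=\{0,\dots,M-1\}^d$. Then $|\Omega|=2^{O(n\log n)}$. Let $g_y$ replace $\omega_i$ by $M-1-\omega_i$ in the coordinates where $\xi_y$ is $-1$. Then $g_yg_{y'}=g_{y+y'}$. Define the height and the cell of $\omega$ by
$$h_y(\omega)=\sum_i(g_y\omega)_i,\qquad c_y(\omega)=\lfloor h_y(\omega)/d\rfloor\bmod q.$$
Note that $h_y(\omega)-\langle\xi_y,\omega\rangle$ does not depend on $\omega$.

Call $\omega$ *$y$-good* if all its coordinates lie in $[q,M-1-q]$ and $h_y(\omega)\bmod d$ lies in $[\gamma d,(1-\gamma)d)$. Since $qd$ divides $M$, the height is uniformly distributed modulo $qd$. Each cell therefore contains a fraction $1/q$ of $\Omega$. The fraction of points that are not $y$-good is at most $2qd/M+2\gamma+2/d\le6\gamma$.

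Let $\omega$ be $y$-good and let $t$ be an integer with $|t|<q$. Every point $\omega+t\xi_{y'}$ lies in $\Omega$. This move changes $h_y$ by $td$ if $y'=y$. Otherwise, by (4), it changes $h_y$ by less than $\gamma d$ in absolute value. Hence
$$c_y(\omega+t\xi_y)\equiv c_y(\omega)+t\pmod q,\qquad c_y(\omega+t\xi_{y'})=c_y(\omega)\quad(y'\ne y).\tag{5}$$

**The matchings.** Partition $\{0,\dots,q-1\}$ into sets $I_1,I_2,I_3$ of sizes $\nu^2,\mu\nu,\mu^2$. Fix bijections
$$I_1\times[\mu]\to I_2\times[\nu],\qquad I_2\times[\mu]\to I_3\times[\nu],$$
and let $\tau$ be their union.

Let $P_y$ consist of the rows $(\omega,i)$ with $\omega$ $y$-good and $c_y(\omega)\in I_1$. Define $Q_y$ in the same way using $I_2$. For such a row, write $c=c_y(\omega)$ and $\tau(c,i)=(c',j)$, and set
$$\psi_y(\omega,i)=\big(\omega+(c'-c)\xi_y,\ j\big).$$
By (5), the image has $y$-cell $c'$. It therefore determines $(c,i)$ and then $\omega$, so $\psi_y$ is injective.

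The columns in $\psi_y(P_y)$ have $y$-cells in $I_2$, and those in $\psi_y(Q_y)$ have $y$-cells in $I_3$. For $y'\ne y$, (5) shows that $\psi_{y'}$ sends rows of $P_y$ to $y$-cells in $I_1$, and rows of $Q_y$ to $y$-cells in $I_2$. This proves (S1) and (S2).

Finally, (3) follows from $h_y=h_0\circ g_y$ and $g_y(g_y\omega+t\xi_0)=\omega+t\xi_y$. In particular, $P$ and $Q$ do not depend on $y$. The size estimates follow from the count of good points. $\square$

**Proof of Theorem 1(1).** Apply Lemma 6 to these systems. As $\gamma\to0$, uniformly in $n$,
$$\frac{N_A}L\to1+\frac{\mu^2}{\nu(\mu+\nu)},\qquad \frac{N_B}L\to1+\frac\nu\mu,\qquad \frac{|R|+|C|}L\to\frac q{\mu\nu}.\tag{6}$$
With $b=1+\nu/\mu$, the first limit is $1+1/(b(b-1))$. These points are dense in the boundary of $\mathcal R$. $\square$

## 4. Many parties and secret sharing

**Proof of Theorem 2.** Use Lemma 7 with $\mu=\nu=1$. Party 1 plays Alice. Write the concatenation of the other inputs as $y=y_2+\dots+y_k\in\mathbb F_2^n$, where $y_i$ is the input of party $i$ padded with zeros.

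View the noise as a function $z:R\sqcup C\to\mathbb F$. Index the secret by $P_0\cup Q_0$, and transport this indexing by $g_y$. By (3), Bob's message is $\Lambda(z\circ g_y)+\Gamma(s)$ for linear maps $\Lambda,\Gamma$ that do not depend on $y$.

The other parties emulate Bob by a chain of masked permutations, in the style of [4, 14]. Put $z_1=z$, and let $z_2,\dots,z_{k-1}$ be further independent uniform functions on $R\sqcup C$.

* Party $i$, for $2\le i<k$, sends $t_i=z_i-z_{i-1}\circ g_{y_i}$.
* Party $k$ sends $\Lambda(z_{k-1}\circ g_{y_k})+\Gamma(s)$.

The $t_i$ are jointly uniform and independent of $z$. The last message equals Bob's message plus a linear function of the $t_i$ that Carol knows. Her view is thus equivalent to the two-party view together with independent uniform symbols. Correctness and privacy follow.

By (6), the ratios tend to $3/2$ for party 1, to $2$ for party $k$, and to $3$ for the others. $\square$

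**Proof of Corollary 3.** We use a colouring reduction, following [4]. Call a $k$-set *rainbow* for a colouring $[N]\to[k]$ if it receives all $k$ colours. By a Chernoff bound, there are $t=O_k(\log N)$ colourings such that every $k$-set is rainbow for at least $t'=\lceil t\,k!/(2k^k)\rceil$ of them.

Take $L$ from Theorem 2 with $\varepsilon=1$, and a field of size $O_k(N)$ larger than both $N$ and $t$. Use a Reed–Solomon code to encode a secret of $t'L$ symbols into $t$ pieces of length $L$, any $t'$ of which determine it. Assign one piece to each colouring.

Share the pieces independently, as follows. Write a piece as a uniformly random sum $s_0+s_1+\dots+s_k$. Run Theorem 2 with secret $s_0$ and the predicate "$\{x_1,\dots,x_k\}$ is an authorized $k$-set". A participant $x$ of colour $i$ receives $s_i$ and the message of party $i$ on input $x$. In addition, share the whole secret by Shamir's scheme with threshold $k+1$.

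An authorized $k$-set recovers at least $t'$ pieces, and larger sets use the Shamir shares. An unauthorized set has at most $k$ members. For each colouring it either misses some $s_i$ with $i\ge1$, or is a rainbow $k$-set on which the predicate is $0$. In both cases it learns nothing about that piece.

The information ratio is at most $1+5t/t'\le1+10k^k/k!$, and the secret has $N^{O(\log\log N)}$ bits. $\square$

## 5. The matching converse

Fix $m\ge2$, put $n=4m^3$, and take any linear protocol for $\mathrm{GT}_n$. Lemma 5 applies to all inputs, since every pair $(x,x)$ is unqualified. Put
$$p_i=i/m,\qquad \eta=(N_A+N_B)/m.$$

A *flag* is a chain $V=T_0\supseteq T_1\supseteq\dots\supseteq T_m=0$. For a subspace $G$ and $0\le i<m$, let
$$\Delta_i(G)=\dim(G\cap T_i)-\dim(G\cap T_{i+1}),\qquad v_i=\Delta_i(V).$$
The number $\Delta_i(G)$ is the dimension of the image of $G\cap T_i$ in $T_i/T_{i+1}$, so it is monotone in $G$. We use the same notation with tildes for flags in $E$. We write $\mathbb E_I$ for the average over $x\in I$.

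### A flag shared by qualified and unqualified inputs

The flags below are a discretized form of the Harder–Narasimhan filtration [13].

**Lemma 8.** There are an input $y$, nonempty sets $X_0,X_1$ with $f(x,y)=c$ for all $x\in X_c$, and a flag in $V$ with the following property. For $c\in\{0,1\}$, every set $J\subseteq\{0,\dots,m-1\}$ and every subspace $G$ of dimension at most $N_B$,
$$\mathbb E_{X_c}\sum_{i\in J}\Delta_i(U_x)\ \ge\ \sum_{i\in J}p_iv_i-\eta,\tag{7}$$
$$\mathbb E_{X_c}\sum_{i\in J}\Delta_i(U_x\cap G)\ \le\ \sum_{i\in J}p_i\Delta_i(G)+\eta.\tag{8}$$
For the same $y,X_0,X_1$, there is a flag in $E$ with the same property for the spaces $\tilde U_x$.

*Proof.* For a nonempty set $I$ of Alice's inputs and a flag $T$, define
$$\Phi_I(T)=\sum_{i=1}^{m-1}\Big(\mathbb E_I\dim(U_x\cap T_i)-p_i\dim T_i\Big),\qquad \Phi_I^*=\max_T\Phi_I(T).$$
Then $0\le\Phi_I^*\le mN_A$.

If $I$ is a dyadic interval with halves $I_0,I_1$, then $2\Phi_I=\Phi_{I_0}+\Phi_{I_1}$. Hence the *defect*
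$$\Phi_{I_0}^*+\Phi_{I_1}^*-2\Phi_I^*$$
is nonnegative. The average defects at the $n$ levels of the dyadic tree telescope, and their sum is at most $2mN_A$. The same holds for the family $(\tilde U_x)$ in $E$. Some dyadic interval $I$ therefore has both defects at most
$$\delta:=4mN_A/n=N_A/m^2.$$

Let $X_0$ and $X_1$ be its lower and upper halves, and let $y=\max X_0$. Choose $T$ maximizing $\Phi_I$. The two nonnegative numbers $\Phi^*_{X_c}-\Phi_{X_c}(T)$ sum to the defect. Thus no change of $T$ increases either $\Phi_{X_c}$ by more than $\delta$.

For $1\le i<m$, replacing $T_i$ by $T_{i+1}$ gives
$$\mathbb E_{X_c}\Delta_i(U_x)\ge p_iv_i-\delta.$$
This inequality is trivial for $i=0$.

For $0\le i\le m-2$, replace $T_{i+1}$ by $T_{i+1}+(G\cap T_i)$. Its dimension grows by $\Delta_i(G)$. Its intersection with $U_x$ now contains $(U_x\cap T_{i+1})+(U_x\cap G\cap T_i)$, so the dimension of that intersection grows by at least $\Delta_i(U_x\cap G)$. Hence
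$$\mathbb E_{X_c}\Delta_i(U_x\cap G)\le(p_i+1/m)\Delta_i(G)+\delta.$$
This inequality is trivial for $i=m-1$.

Summing over $i\in J$ and using $m\delta=N_A/m$ gives (7) and (8). The argument in $E$ is identical. $\square$

We will also use summation by parts in the following form.

**(SP)** Suppose $\theta\ge0$ and $\sum_{i\ge k}e_i\le\theta$ for all $k$. Then $\sum_i\alpha_ie_i\le K\theta$ for all nondecreasing weights $\alpha_i\in[0,K]$. The same holds for initial sums and nonincreasing weights.

### Proof of Theorem 1(2)

Suppose the protocol is one-holder. Take $y$ from Lemma 8, and write $W=W_y$ and $\tilde W=\tilde W_y$.

Let $E_0\subseteq E$ consist of the forms in $z$ alone, and put $W'=\pi(\tilde W\cap E_0)$. Then $\dim(W/W')\le L$. Since $\tilde U_x\subseteq E_0$ and $\pi$ is injective on $E_0$, the map $\pi$ identifies $\tilde U_x\cap\tilde W$ with $U_x\cap W'$. Equation (1) now shows that $\dim(W/W')=L$ and
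$$U_x\cap W=U_x\cap W'\quad(x\in X_0),\qquad W=W'+(U_x\cap W)\quad(x\in X_1).\tag{9}$$

Split each $v_i$ into three nonnegative parts:
$$w_i=\Delta_i(W'),\qquad \ell_i=\Delta_i(W)-\Delta_i(W'),\qquad r_i=v_i-\Delta_i(W).$$
Then $\sum_i\ell_i=L$ and $\sum_i(w_i+\ell_i)\le N_B$. By (7), we also have $\sum_ip_iv_i\le N_A+\eta$.

**Privacy.** For $x\in X_0$, counting dimensions inside $T_k$ and using (9) gives
$$\dim(U_x\cap T_k)+\dim(W\cap T_k)-\dim T_k\le\dim(U_x\cap W'\cap T_k).$$
Average over $X_0$, applying (7) on the left and (8) on the right. For every $k$,
$$\sum_{i\ge k}\big(p_i\ell_i-(1-p_i)r_i\big)\le2\eta.\tag{10}$$

**Correctness.** For $x\in X_1$, projecting (9) to $V/T_k$ gives $\sum_{i<k}\ell_i\le\sum_{i<k}\Delta_i(U_x\cap W)$. Average over $X_1$ and apply (8). For every $k$,
$$\sum_{i<k}\big((1-p_i)\ell_i-p_iw_i\big)\le\eta.\tag{11}$$

**Combining the constraints.** Fix $\lambda>0$ and put
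$$\kappa=\kappa(\lambda)=\min_{0<p<1}\Big(1+\frac{p^2}{1-p}+\frac\lambda p\Big),\qquad K=2\kappa+2\lambda+1.$$
Define the weights
$$\alpha_i=\min\Big(K,\frac{p_i}{1-p_i}\Big),\qquad \beta_i=\min\Big(K,1+\frac\lambda{p_i}\Big),$$
with $\beta_0=K$. The $\alpha_i$ are nondecreasing and the $\beta_i$ are nonincreasing. Apply (SP) to (10) and (11), and add the bounds on $N_A$ and $N_B$:
$$\begin{aligned}N_A+\lambda N_B+(3K+1)\eta\ \ge\ \sum_i\Big[&\big(p_i-\alpha_i(1-p_i)\big)r_i+\big(p_i+\lambda-\beta_ip_i\big)w_i\\&+\big(p_i+\lambda+\alpha_ip_i+\beta_i(1-p_i)\big)\ell_i\Big].\end{aligned}$$
The coefficients of $r_i$ and $w_i$ are nonnegative. The coefficient of $\ell_i$ is at least $\kappa$:

* If $\alpha_i=K$, then $p_i\ge1/2$, so $\alpha_ip_i\ge\kappa$.
* If $\beta_i=K$, then $p_i\le1/2$, so $\beta_i(1-p_i)\ge\kappa$.
* Otherwise the coefficient equals $1+p_i^2/(1-p_i)+\lambda/p_i$.

Consequently,
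$$N_A+\lambda N_B+\frac{3K+1}m(N_A+N_B)\ge\kappa(\lambda)L.$$

Suppose ratios at most $(a,b)$ are achievable for every $\mathrm{GT}_n$. Letting $m\to\infty$ gives $a+\lambda b\ge\kappa(\lambda)$ for all $\lambda>0$.

Put $F(t)=1+1/(t(t-1))$, which is convex and decreasing on $(1,\infty)$. The substitution $t=1/p$ shows that $\kappa(\lambda)=\min_{t>1}(F(t)+\lambda t)$. Since $F(t)\to\infty$ as $t\downarrow1$, we have $\kappa(\lambda)-\lambda\to\infty$ as $\lambda\to\infty$. This forces $b>1$.

Finally, take $\lambda=-F'(b)$. By convexity $\kappa(\lambda)=F(b)+\lambda b$, so $a\ge F(b)$. Thus $(a,b)\in\mathcal R$. $\square$

## 6. Two holders

### Proof of Theorem 4(1)

We sample the variables $(r,u)$ conditionally on the secret. Bob can then omit all the masked symbols of Lemma 6.

**Rows and columns.** Write $b=\nu/\mu$ with integers $\nu>\mu\ge1$. Take disjoint sets $J_1,J_2,O_+,O_-$ of sizes $\nu,\ \mu,\ \nu^2-\mu^2,\ \mu^2$. Put $J=J_1\cup J_2$ and $O=O_+\cup O_-$. Partition $J\times O$ into
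$$I_1=J_1\times O_+,\qquad I_2=J_2\times O_+,\qquad I_3=J\times O_-.$$
Let $\tau$ be the union of two maps, both of which exist by counting:

* a bijection $I_1\times[\mu]\to I_2\times[\nu]$;
* an injection $I_2\times[\mu]\to I_3\times[\nu]$ whose image has exactly $\nu^2-\mu^2$ elements above each element of $O_-$.

Put $\Omega=(J\times O)^Y$, $R=\Omega\times[\mu]$ and $C=\Omega\times[\nu]$. A row or column has *$y$-class* $j$ if its point $\omega$ satisfies $\omega_y\in I_j$. Let $P_y$ and $Q_y$ be the rows of $y$-class 1 and 2. Let $\psi_y(\omega,i)$ be obtained by applying $\tau$ to $(\omega_y,i)$ and keeping the other coordinates. For $y'\ne y$, the map $\psi_{y'}$ preserves $y$-classes.

**Blocks.** Partition $R\sqcup C$ into $B=|O|^{|Y|}$ blocks according to the projection of $\omega$ to $O^Y$. Call a block $o$ *$y$-open* if $o_y\in O_+$. The $y$-open blocks form a fraction $\theta=1-\mu^2/\nu^2$ of all blocks.

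Put $D=\mu(\mu+\nu)^{|Y|}$. Direct counting shows:

* Every block has $D$ rows and $bD$ columns.
* A $y$-open block has $bD$ positions of $y$-class 1 and $D$ positions of $y$-class 2.
* Every other block has $\big(\nu(\mu+\nu)-(\nu^2-\mu^2)\big)(\mu+\nu)^{|Y|-1}=D$ columns outside the image of $\psi_y$.

**The protocol.** Let $L=\theta DB$. Encode $s$ by a Reed–Solomon code into $DB$ symbols, any $L$ of which determine $s$. Split them into vectors $\hat s_o\in\mathbb F^D$, one for each block.

Fix a $D\times(1+b)D$ Vandermonde matrix $H$, so that any $D$ of its columns are independent. The parties choose $(r,u)$ uniformly subject to
$$H\cdot(r,u)|_o=\hat s_o\qquad\text{for every block }o.\tag{12}$$
Such a vector can be generated as a linear function of $s$ and uniform common noise.

Alice sends (2), with each term indexed by $y'$ multiplied by a nonzero scalar $t_{y'}$ chosen below. Bob sends the coordinates of $(r,u)$ of $y$-class 1. Thus $N_A=DB=L/\theta$ and $N_B=bL$, which are the claimed ratios.

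**Correctness.** Let $f(x,y)=1$. The rows in $P_y$ give Carol all of $u$ on $y$-class 2. The rows in $Q_y$ then give her all of $r$ on $y$-class 2. She knows every $y$-open block, hence $L$ symbols of the codeword, and hence $s$.

**Privacy.** Let $f(x,y)=0$. For any $u$ vanishing on $y$-class 1, let $r$ be the unique vector making Alice's message zero. Then $r$ also vanishes on $y$-class 1, so Bob's message is zero. It suffices to show that the linear map sending such a $u$ to the left sides of (12) is surjective.

The entries of this map are polynomials of degree at most one in $t=(t_{y'})$. Evaluate them at $t_y=1$ and $t_{y'}=0$ for $y'\ne y$. Then $r_\rho=-u_{\psi_y(\rho)}$ on $Q_y$, and $r=0$ elsewhere. We may therefore choose freely all coordinates of $y$-class 2, and all columns of $y$-class 3 outside the image of $\psi_y$. The former let us solve (12) in the open blocks for arbitrary right sides. The latter then let us solve it in the remaining blocks.

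Hence some maximal minor is a nonzero polynomial in $t$. Take one such minor for each unqualified pair, and multiply their product by $\prod_{y'}t_{y'}$. The result is a nonzero polynomial whose degree is bounded independently of $\mathbb F$. Over a sufficiently large field, choose $t$ where it does not vanish. $\square$

### Proof of Theorem 4(2)

Use the setting of Section 5 and both flags from Lemma 8. Write $W=W_y$ and $\tilde W=\tilde W_y$.

Any two flags in a vector space have a common adapted basis. So $\tilde W$ has a basis whose elements $e$ carry indices $i(e),j(e)\in\{0,\dots,m-1\}$ such that, for all $k$:

* $G_k:=\tilde W\cap\pi^{-1}(T_k)$ is spanned by the $e$ with $i(e)\ge k$;
* $\tilde W\cap\tilde T_k$ is spanned by the $e$ with $j(e)\ge k$.

Put $\sigma=\mathbb E_{X_1}\dim(\tilde U_x\cap\tilde W)$. By (1) and (8),
$$L+\sigma\le\sum_ep_{i(e)}+\eta.\tag{13}$$

For $x\in X_0$, equation (1) shows that $\pi$ maps $\tilde U_x\cap\tilde W$ isomorphically onto $U_x\cap W$. Therefore
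$$\dim(U_x\cap T_k)+\dim(W\cap T_k)-\dim T_k\le\dim(\tilde U_x\cap G_k).$$
Average over $X_0$, applying (7) in $V$ and (8) in $E$:
$$\sum_{e:\,i(e)\ge k}(1-p_{j(e)})-\sum_{i\ge k}(1-p_i)v_i\le2\eta.\tag{14}$$
For $x\in X_1$, the same dimension count inside $\tilde T_k$, together with (7) in $E$, gives
$$\#\{e:j(e)\ge k\}-\sum_{j\ge k}(1-p_j)\tilde v_j\le\sigma+\eta.\tag{15}$$

Define nondecreasing functions on $[0,1)$ by
$$\alpha(p)=\min\Big(10,\frac{2p}{9(1-p)}\Big),\qquad \beta(p)=\min\Big(1,\frac p{9(1-p)}\Big).$$
Apply (SP) to (14) with weights $\alpha(p_i)$, and to (15) with weights $\beta(p_j)$. By (7), both $\sum_ip_iv_i$ and $\sum_jp_j\tilde v_j$ are at most $N_A+\eta$. Adding (13) cancels $\sigma$ and gives
$$L\le\frac{N_A}3+23\eta+\sum_e\Big(p_{i(e)}-\alpha(p_{i(e)})(1-p_{j(e)})-\beta(p_{j(e)})\Big).\tag{16}$$

We claim that $p-\alpha(p)(1-p')-\beta(p')\le1/3$ for all $p,p'\in[0,1)$. This is clear if $\beta(p')=1$. Otherwise $p'<9/10$, so it is also clear if $\alpha(p)=10$.

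In the remaining case put $t=\sqrt{2p/(1-p)}$. The AM–GM inequality gives
$$\alpha(p)(1-p')+\beta(p')=\frac19\Big(t^2(1-p')+\frac1{1-p'}-1\Big)\ge\frac{2t-1}9.$$
Since $p=t^2/(t^2+2)$, the claim follows from
$$\frac13+\frac{2t-1}9-\frac{t^2}{t^2+2}=\frac{(t-2)^2(2t+1)}{9(t^2+2)}\ge0.$$

The basis has at most $N_B$ elements, so (16) yields
$$L\le\Big(\frac13+\frac{23}m\Big)(N_A+N_B).$$
Letting $m\to\infty$ completes the proof. $\square$
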